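\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{Counting the Steps Down:\\
Simpler Proofs for Hidden Set Size Approximation Using Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of estimating the size $w$ of a hidden subset of an
ordered universe of size $n$. Ron and Tsur showed that
$\tilde O(\log^4(w)/\eps^2)$ adaptive interval samples suffice for a
$(1+\eps)$-approximation. We give a short proof of this result, with the
better bound $O(\log^2(w)/\eps^2)$. The algorithm keeps asking for an element
smaller than the last one it received, and only counts how long this goes on.
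We also give a direct counting proof of their lower bound for adaptive
interval queries. We include complete proofs of the remaining parts of their
two theorems on intervals, and extend the sampling algorithm to grids and to
the hypercube.
\end{abstract}

\section{Introduction}

Suppose that a set $S$ is hidden in the universe $U=\{1,\dots,n\}$, and that
we would like to estimate $w=|S|$. We may specify intervals $T\subseteq U$,
and we get one of two kinds of answers.
\begin{itemize}
\item \textbf{Interval Queries}: We learn whether $T$ meets $S$.
\item \textbf{Interval Samples}: We receive a fresh uniformly random element
of $T\cap S$, or learn that there is none.
\end{itemize}
The central results of Ron and Tsur~\cite{RT} are two theorems that compare
these kinds of access. They single out one part of each: an adaptive algorithm
that uses polylogarithmically many samples, and a lower bound for adaptive
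algorithms that use queries. Our purpose is to simplify the proofs of these
two results, and above all of the first.

\subsection{Precise Problem Definition}

A \emph{set size approximation algorithm} receives $\eps\in(0,1]$ and, for
every $S$, outputs $\hw$ such that $w/(1+\eps)\le\hw\le(1+\eps)w$ with
probability at least $2/3$. It is \emph{non-adaptive} if its sequence of
intervals is determined by its coins, so that the answers affect only when it
stops and what it outputs. A \emph{call} is a query or a sample. One call on
$U$ detects whether $S$ is empty, so we assume $w\ge1$, and also $n\ge2$.
Logarithms are in base $2$, and all hidden constants are absolute.

An algorithm makes $O(g)$ calls \emph{with an exponential tail} if there is a
constant $C$ such that, for every integer $k\ge1$, it makes more than $Ckg$
calls with probability at most $2^{-k}$.

Algorithms of a given type \emph{require} $\Omega(g(n,w))$ calls if, for every
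$\tw\in\{1,\dots,n\}$, each of them makes $\Omega(g(n,\tw))$ calls with
probability at least $1/6$ on some set of size $\Theta(\tw)$. Our lower bounds
hold even if $\eps=1$, the algorithm knows $\tw$, and it is promised that
$w=\Theta(\tw)$.

\subsection{Our Results}

We prove Theorems 2.1 and 2.2 of~\cite{RT} in full, keeping the numbering of
the theorems and items in the arXiv version. Table~\ref{tab} lists the bounds.

The main result is Item~3 of Theorem~\ref{thm:samples}. Its proof relies on
nothing else in the paper and can be read first. It replaces the bound
$\tilde O(\log^4(w)/\eps^2)$ of~\cite{RT} by $O(\log^2(w)/\eps^2)$. (It is
remarked in~\cite{RT} that the exponent $4$ can be brought close to $3$.)
Beyond this bound, the probability of using more than $q$ samples is at most
$2^{-q/2}$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Interval Queries} & \textbf{Interval Samples}\\
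\hline
Non-adaptive & $\Theta(n/w)$ & $\Theta(\min\{n/w,\sqrt w\})$\\
Adaptive, upper bound & $O(\min\{w\log n,\,n/w\})$ & $O(\log^2 w)$\\
Adaptive, lower bound & $\Omega(w\log(1+n/w^2))$ & \\
\hline
\end{tabular}
\caption{\small The bounds proved in this paper, for constant $\eps$.}
\label{tab}
\end{table}

\subsection{Discussion and Techniques}

The adaptive sampling algorithm of~\cite{RT} builds a chain of intervals, each
holding roughly half as many elements of $S$ as the one before, and multiplies
estimates of the successive ratios. It has to find approximate medians, test
whether the chain has ended, and divide both the accuracy and the confidence
among an unknown number of levels.

None of these steps is needed. Cut the interval at a \emph{single} sample, and
repeat until nothing is left. The $j$th smallest element of $S$ is seen with
probability $1/j$, independently of the others. Hence the number of elements
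seen has mean $1+\frac12+\dots+\frac1w$, and its variance is no larger. An
additive estimate of this one mean is a multiplicative estimate of $w$.

For the adaptive query lower bound we keep a gadget from~\cite{RT}: if both
ends of a block are in $S$, then only a query inside the block can tell
whether the block is full. The proof in~\cite{RT} uses separate constructions
for large and small $w$. The latter involves a two-level partition, a process
that chooses the input on the fly, and a reduction to a direct-sum problem,
which is solved by counting the leaves of a decision tree. We place the
gadgets in a random set of blocks and apply the counting directly. One
construction and one inequality then cover all values of $w$.

\subsection{Related Research}

Multiplying estimated ratios is the classical method of Jerrum, Valiant and
Vazirani~\cite{JVV}. It is also the method of recent work on conditional
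sampling by Adar~\cite{Adar} and by Chanda et al.~\cite{CDGM}, whose bounds
are stated in terms of the size of the universe.

The idea of shrinking a set to the last sample and counting the steps comes
from Skilling's nested sampling~\cite{Skilling} and the Tootsie Pop Algorithm
(TPA) of Huber and Schott~\cite{HS}. Closest to our algorithm is an example of
Banks et al.~\cite[Section~3]{BGHP}, who use TPA to estimate the size of an
initial segment of the integers from samples of its prefixes. The
squared-logarithmic cost is already a feature of TPA. That method needs nested
sets whose measure varies continuously, and so a discrete set is first
embedded in a continuum. It then runs in two phases, which are analyzed by
Poisson tail bounds. We work with the hidden set itself, in one phase, and
need only a variance bound for the accuracy.

The distribution of our step count is that of the number of records in a
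random permutation, which goes back to R\'enyi~\cite{Renyi}.
Dasdan~\cite{Dasdan} uses the same discrete process to estimate the harmonic
number and the logarithm of a \emph{known} integer. Stopping when the number
of observations is a large multiple of an estimate of their variance is in the
spirit of Chow and Robbins~\cite{CR}. Our contribution to the upper bound is
the observation that these ideas fit interval samples exactly, together with
the short analysis. We are not aware of an earlier use of them for the problem
of~\cite{RT}.

We claim no novelty for the remaining items. The non-adaptive lower bounds
follow~\cite{RT}, where the query upper bounds are credited to
Stockmeyer~\cite{Stock}. For the non-adaptive upper bounds we use inverse
sampling~\cite{Haldane} and the collision estimator of Bressan, Peserico and
Pretto~\cite{BPP}.

\subsection{Further Research}

Ron and Tsur ask how far the dependence on $w$ can be reduced for adaptive
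interval samples. We prove no lower bound in this setting, and leave open
whether $\log^2 w$ is optimal.

\section{Interval Queries and Interval Samples}

We begin with two standard tools, each of which serves both theorems. Neither
is used for the adaptive sampling algorithm.

\paragraph{The setup for the lower bounds.}
We may assume $\tw\le n/24$, since otherwise the claimed bounds are constants
and say only that some call is needed. Fix $b=\lfloor n/(12\tw)\rfloor$
disjoint intervals of length $10\tw$, called \emph{blocks}. Then $b\ge2$ and
$b\ge n/(24\tw)$, and at least $2\tw$ elements lie outside the blocks. For a
given integer $q\ge0$, the \emph{view} of an algorithm consists of its coins
and the answers to its first $q$ calls.

\begin{lem}\label{lem:views}
Let $S_1,S_2$ be random sets with $|S_1|=2\tw$ and $10\tw\le|S_2|\le12\tw$.
Suppose that the views of a set size approximation algorithm on $S_1$ and on
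$S_2$ are within variation distance $1/6$. Then, on some value of $S_1$, it
makes more than $q$ calls with probability at least $1/6$.
\end{lem}

\begin{proof}
Consider the event that the algorithm stops within $q$ calls and outputs at
most $4\tw$. On $S_2$ this is an error, so it has probability at most $1/3$.
On $S_1$ it therefore has probability at most $1/2$. But on $S_1$ the output
is at most $4\tw$ with probability at least $2/3$.
\end{proof}

\paragraph{Waiting for a fixed number of successes.}
Both non-adaptive algorithms perform trials until $h=\lceil24/\eps^2\rceil$ of
them have succeeded.

\begin{lem}\label{lem:wait}
In an infinite sequence of trials, let $p_t$ be the probability that trial $t$
succeeds, given the past. Suppose that any $\ell$ consecutive trials include a
success with probability at least $1/2$, given the past. Let $\tau$ be the
time of the $h$th success, and let $P=\sum_{t\le\tau}p_t$. Then
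$\tau=O(\ell/\eps^2)$ with an exponential tail, and
$1/(1+\eps)\le P/h\le1+\eps$ with probability at least $5/6$.
\end{lem}

\begin{proof}
The number $Z$ of successes in the first $5kh\ell$ trials satisfies
$\E[2^{-Z}]\le(3/4)^{5kh}\le4^{-kh}$. By Markov's inequality,
$\Pr[\tau>5kh\ell]=\Pr[Z<h]\le2^h4^{-kh}\le2^{-k}$.

Let $X_t$ indicate success in trial $t$, so that
$h-P=\sum_t\mathbf 1_{t\le\tau}(X_t-p_t)$. Each term has mean zero given the
past, so the terms are orthogonal. Using Fatou's lemma to pass to the infinite
sum,
\[
\E[(h-P)^2]\le\sum_t\E[\mathbf 1_{t\le\tau}\,p_t]
=\sum_t\E[\mathbf 1_{t\le\tau}X_t]=h.
\]
Hence $\Pr[|P/h-1|>\eps/2]\le4/(\eps^2h)\le1/6$. Finally,
$1-\eps/2\ge1/(1+\eps)$.
\end{proof}

\subsection{Interval Queries}

\begin{thm}\label{thm:queries}
For set size approximation with interval queries:
\begin{enumerate}
\item Some non-adaptive algorithm makes $O(n/(w\eps^2))$ queries with an
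exponential tail.
\item Non-adaptive algorithms require $\Omega(n/w)$ queries.
\item Some adaptive algorithm always makes $O(w\log n)$ queries, and also
makes $O(n/(w\eps^2))$ queries with an exponential tail.
\item Adaptive algorithms require $\Omega(w\log(1+n/w^2))$ queries.
\end{enumerate}
\end{thm}

The expression in Item~4 is at least $w\log(n/w^2)$, and for $w\ge\sqrt n$ it
is at least $n/w$. It therefore covers both cases of the lower bound
in~\cite{RT}.

\begin{proof}
\textsc{Item 1.}
A trial queries a uniformly random singleton, and succeeds if the answer is
positive. Lemma~\ref{lem:wait} applies with $p_t=w/n$ and
$\ell=\lceil n/w\rceil$. We output $hn/\tau=wh/P$, which is accurate with
probability at least $5/6$.

\medskip\noindent\textsc{Item 2.}
Let $S_2$ be a uniformly random block, and let $S_1$ be a uniformly random
subset of $S_2$ of size $2\tw$. The first $q$ intervals are independent of
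$S_2$. So, except with probability $2q/b$, none of them has an endpoint in
$S_2$. In that case each of them either contains $S_2$ or misses it, and the
two views agree. Apply Lemma~\ref{lem:views} with $q=\lfloor b/12\rfloor$.

\medskip\noindent\textsc{Item 3.}
List the elements of $S$ from left to right, finding each by binary search.
Alternate these queries with those of Item~1, and return the first result.

\medskip\noindent\textsc{Item 4.}
Let $K$ be a uniformly random set of $r=\min\{\tw,\lfloor b/2\rfloor\}$
blocks. Let $S_1$ consist of both endpoints of each block in $K$, together
with $2\tw-2r$ fixed elements outside the blocks. Let $S_2=S_1\cup J$, where
$J$ is a uniformly random block in $K$. An interval that meets $J$ either
contains an endpoint of $J$ or lies inside $J$. Thus only a query inside $J$
can distinguish $S_1$ from $S_2$.

Fix the coins and run the algorithm on $S_1$. Let $F$ be the set of blocks in
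$K$ that contain one of the first $q$ queries. Two bits per query determine
$F$: the answer, and whether the query lies inside a block of $K$. Indeed, the
answers determine the queries themselves. So $F$ has at most $4^q$ possible
values, and each value $f$ has probability at most
$\Pr[f\subseteq K]\le(r/b)^{|f|}$. By Jensen's inequality,
\[
(b/r)^{\E|F|}\le\E\big[(b/r)^{|F|}\big]\le4^q.
\]
The two views agree unless $J\in F$. Since $F$ depends only on $K$, this has
probability $\E|F|/r\le2q/(r\log(b/r))$. Lemma~\ref{lem:views} therefore gives
a lower bound of $r\log(b/r)/12$ queries.

This is the claimed bound. If $r=\tw$, then
$1+n/\tw^2\le1+24b/r\le(b/r)^6$, because $b/r\ge2$. Otherwise
$r\log(b/r)\ge r\ge n/(72\tw)$, whereas $\tw\log(1+n/\tw^2)\le2n/\tw$.
\end{proof}

\subsection{Interval Samples}

\begin{thm}\label{thm:samples}
For set size approximation with interval samples:
\begin{enumerate}
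\item Non-adaptive algorithms require $\Omega(\min\{n/w,\sqrt w\})$ samples.
\item Some non-adaptive algorithm uses $O(\min\{n/w,\sqrt w\}/\eps^2)$ samples
with an exponential tail.
\item Some adaptive algorithm uses $O(\log^2(2w+2)/\eps^2)$ samples with an
exponential tail. In fact, for every $q\ge10^4\log^2(2w+2)/\eps^2$, it uses
more than $q$ samples with probability at most $2^{-q/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
\textsc{Item 1.}
Take $S_1,S_2$ as in Item~2 of Theorem~\ref{thm:queries}. Except with
probability $2q/b$, each of the first $q$ intervals contains the block $S_2$
or misses it. Fix such coins and such a block. For either set, the samples
include a repetition with probability at most $q^2/(4\tw)$. Given that they do
not, they form, by symmetry, a uniformly random sequence of distinct elements
of the block. So the views are within distance $2q/b+q^2/(4\tw)$. Apply
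Lemma~\ref{lem:views} with $q=\lfloor\min\{b/24,\sqrt{\tw}/2\}\rfloor$.

\medskip\noindent\textsc{Item 2.}
A trial samples from $U$, and succeeds if the element appeared in an earlier
trial. Then $p_t=d_t/w$, where $d_t$ is the number of distinct elements seen
in earlier trials. After $\lceil\sqrt w\rceil$ failures we have
$p_t\ge1/\sqrt w$, so Lemma~\ref{lem:wait} applies with
$\ell=2\lceil\sqrt w\rceil$. The estimate is $\sum_{t\le\tau}d_t/h=wP/h$.
Alternate this algorithm with that of Theorem~\ref{thm:queries}, Item~1, and
return the first result. Each of the two errs with probability at most $1/6$.

\medskip\noindent\textsc{Item 3.}
A \emph{descent} first samples from $U$. Whenever it receives an element $x$,
it next samples from $\{1,\dots,x-1\}$. It ends at the first empty answer. Its
\emph{length} is its number of samples, including the last one (which we count
even when $x=1$ and the answer is known). Let $H_v=\sum_{j=1}^v1/j$ and
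$a=576/\eps^2$.

\begin{quote}
\textbf{Algorithm.} Perform descents, and let $A_m$ be the average length of
the first $m$ of them. Stop at the first $m$ for which $m\ge aA_m$. Output an
integer $\hw\ge1$ for which $1+H_{\hw}$ is nearest to $A_m$.
\end{quote}

\noindent\emph{One descent.}
Let $s_1<\dots<s_w$ be the elements of $S$, and let $B_j$ indicate that the
descent receives $s_j$. Consider the first element it receives from
$\{s_1,\dots,s_j\}$. This element is drawn from an interval that contains all
of $s_1,\dots,s_j$, so it is uniform among them, even given the elements
received earlier. Those earlier elements determine $B_{j+1},\dots,B_w$, and
$B_j=1$ exactly when this element is $s_j$. Hence the $B_j$ are independent,
with $\Pr[B_j=1]=1/j$. The length $Y=1+\sum_jB_j$ therefore satisfies
\[
\mu:=\E[Y]=1+H_w,\qquad \Var[Y]\le\mu,\qquad
\E[2^Y]=2\prod_{j=1}^w\Big(1+\frac1j\Big)=2w+2.
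\]
For the analysis, imagine that the descents continue forever. Then $mA_m$ is
the sum of the first $m$ terms in a sequence of independent copies of $Y$.

\smallskip\noindent\emph{Accuracy.}
Let $M=\lceil2a\mu\rceil\le3a\mu$. Kolmogorov's inequality states that
$\Pr[\max_{m\le M}|mA_m-m\mu|\ge\lambda]\le M\,\Var[Y]/\lambda^2$. For
$\lambda=\eps a\mu/8$ the right side is at most $192/(a\eps^2)=1/3$. So, with
probability at least $2/3$,
\begin{equation}\label{eq:good}
|A_m-\mu|\le\frac{\eps a\mu}{8m}\qquad\text{for all }m\le M.
\end{equation}
Assume~\eqref{eq:good}. Then $\mu/2\le A_m\le2\mu$ for $a\le m\le M$. In
particular $M\ge aA_M$, so the algorithm stops at some $\tau\le M$. Since
lengths are at least $1$, we have $\tau\ge aA_\tau\ge a$. It follows that
$A_\tau\ge\mu/2$, and so $\tau\ge a\mu/2$. Now~\eqref{eq:good} gives
$|A_\tau-\mu|\le\eps/4$, and the choice of $\hw$ gives
$|H_{\hw}-H_w|\le\eps/2$. If $u\le v$ are the two numbers $w,\hw$ in
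increasing order, then
\[
\frac{v-u}{v}\le H_v-H_u\le\frac\eps2,
\qquad\text{so}\qquad
\frac vu\le\frac1{1-\eps/2}\le1+\eps.
\]

\noindent\emph{Number of samples.}
Let $L=\log(2w+2)$, so that $q\ge16aL^2$. Put $m=\lceil\sqrt{aq}\,\rceil$, and
note that $mL\le2L\sqrt{aq}\le q/2$. If $mA_m\le q$, then
$aA_m\le aq/m\le m$, so the algorithm stops within $m$ descents and uses at
most $q$ samples. By Markov's inequality,
\[
\Pr[mA_m>q]\le2^{-q}\,\E[2^Y]^m=2^{mL-q}\le2^{-q/2}.\qedhere
\]
\end{proof}

\subsection{Grids and the Hypercube}

After proving their theorems, Ron and Tsur adapt their adaptive sampling
algorithm to sub-grids of a grid of constant dimension, and separately to
sub-cubes of the hypercube. Descents handle both at once. By repeatedly
splitting along a coordinate, either universe becomes the set of leaves of a
binary tree in which every node, viewed as the set of leaves below it, may be
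sampled.

\begin{cor}
If the nodes of a binary tree with leaf set $U$ may be sampled, then some set
size approximation algorithm uses $O(\log^2(2w+2)/\eps^2)$ samples with
probability at least $4/5$. The bound does not depend on the tree, and hence
not on the dimension.
\end{cor}

\begin{proof}
Given $z\in S$, order $U$ by listing $z$, then the rest of its parent, then
the rest of its grandparent, and so on. We run the algorithm of Item~3 in this
order. Nothing precedes $z$. To sample before an element $x\ne z$, sample from
the lowest common ancestor $C$ of $x$ and $z$ until the result precedes $x$.
This is an exact simulation, since $C$ contains all elements that precede $x$.
These elements include the whole child of $C$ that contains $z$.

Call $z$ \emph{good} if each non-root node on the path to $z$ holds at least a
quarter of the elements of $S$ in its parent. For good $z$, each simulated
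sample costs at most $4$ samples in expectation. By Item~3 and Markov's
inequality, the total cost is then as claimed with probability at least
$9/10$.

To find $z$, start at the root. In stage $j$, take $\lceil c\log(j+1)\rceil$
samples from the current node $C$. Walk down, always to a child with the most
samples, until reaching a leaf or a node with at most $3/4$ of the samples.
The process ends at a leaf $z$, which was sampled and so belongs to $S$.

The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart} states that the
empirical distribution function of $s$ independent samples is everywhere
within $t$ of the true one, except with probability at most $2e^{-2st^2}$.
Nodes are intervals in the left-to-right order of the leaves. Taking $t=1/16$
and a large constant $c$, we get that with probability at least $9/10$, in
every stage, each node's share of the samples is within $1/8$ of its share of
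$S\cap C$. Each visited node has at least $3/8$ of the samples, and hence at
least $1/4$ of $S\cap C$, so $z$ is good. Each stage but the last ends at a
node with at most $7/8$ of $S\cap C$. So there are $O(\log(2w+2))$ stages, and
they use $O(\log^2(2w+2))$ samples in all.
\end{proof}

\end{document}
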